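\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}{Proposition}[section]
\newcommand{\g}{\mathfrak g}
\newcommand{\ga}{\hat{\mathfrak g}}
\newcommand{\h}{\mathfrak h}
\newcommand{\n}{\mathfrak n}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\dU}{\dot U}
\newcommand{\dB}{\dot B}
\newcommand{\bi}{\mathbf i}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\bp}{\mathbf p}
\newcommand{\bu}{\mathbf u}
\newcommand{\bw}{\mathbf w}
\newcommand{\te}{\tilde e}
\newcommand{\tf}{\tilde f}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\Proof}{\noindent{\em Proof}\quad}
\newcommand{\qed}{\hfill$\Box$\medskip}
\begin{document}

\begin{center}\LARGE Spinon bases for standard modules and coset spaces
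of affine Lie algebras\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}\em
A question of Lepowsky, recorded by Georgiev in 1995, asks for bases of
the standard modules of an affine Lie algebra built from the intertwining
operators attached to the fundamental weights.

We construct such bases for every untwisted affine Lie algebra, every
positive integral level and every dominant integral highest weight. They
consist of ordered monomials in Fourier coefficients of intertwining
operators (spinons), subject to explicit difference and initial
conditions. The same conditions give bases at irrational levels and for
generic highest weights. They also give bases of diagonal coset spaces:
all of them in types $A$ and $C$, and in every type a family which contains
the coset vertex operator algebra. The proof identifies the allowed
monomials with the canonical basis of $U(\hat{\n}_+)$.

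Positive character formulas follow in all these cases.
\end{abstract}

\section{Introduction}

\subsection{} Let $\g$ be a simple complex Lie algebra of rank $n$, with
fundamental weights $\varpi_1,\dots,\varpi_n$, and let $\ga$ be its
untwisted affinization. Write $L(\mu)$ for the irreducible $\ga$-module
with highest weight $\mu$ and highest weight vector $v_\mu$. It is called
standard if $\mu$ is dominant integral.

Georgiev \cite{Ge} constructed quasi-particle bases for parafermionic
spaces of $\widehat{sl}(n+1,\C)$, and his construction was extended to all
untwisted types in \cite{BKP}. These quasi-particles come from the currents
of the simple roots and act inside one module. Two further problems are
singled out in Section 0.4 of \cite{Ge}.
\begin{enumerate}
\item (Lepowsky.) Build bases at higher level from the intertwining
operators attached to the fundamental weights. Such operators pass from
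one module to another, so the fusion rules must enter. Their Fourier
coefficients are called {\em spinons}.
\item Find vertex operator bases for nonintegral levels and highest
weights, and for other coset spaces.
\end{enumerate}
We solve the first problem for all $\g$ and all standard modules. Our
spinons carry all the components of the fundamental representations, as
they do in the $sl(2)$ basis of Bouwknegt, Ludwig and Schoutens \cite{BLS}.
The same proof solves the second problem for generic weights and for a
large class of diagonal cosets.

\subsection{} Here is the result for $\g=sl(n+1,\C)$. The $i$th fundamental
representation has a basis indexed by the $i$-element subsets $S$ of
$\{1,\dots,n+1\}$, with weights $\epsilon_S$. If $\nu$ and
$\nu+\epsilon_S$ are dominant integral, this representation gives an
intertwining operator from $L(\nu)$ to $L(\nu+\epsilon_S)$, unique up to a
scalar. Let $X^S_{S'}(-m)$ be the Fourier coefficient of its component $S'$
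which raises the energy by $m$. In each module the energy is counted from
the highest weight vector. We call $i$ the color of this spinon. Put
\begin{equation}\label{0.1}
h(S,S'):=\max_{0\le j\le n}\bigl(|S\cap[1,j]|-|S'\cap[1,j]|\bigr).
\end{equation}

Fix any two dominant integral weights $\nu,\mu$ of the same level. Consider
the vectors
\begin{equation}\label{0.2}
X^{S_N}_{S'_N}(-m_N)\cdots X^{S_1}_{S'_1}(-m_1)\,v_\nu ,\qquad N\ge0,
\end{equation}
with colors $i_1\le\dots\le i_N$, such that the weights
$\nu+\epsilon_{S_1}+\dots+\epsilon_{S_a}$ are all dominant and the last one
is $\mu$. Impose the difference conditions
\begin{equation}\label{0.3}
m_{a+1}-m_a\ge h(S_a,S_{a+1})+h(S'_{a+1},S'_a)\qquad\text{if } i_a=i_{a+1}.
\end{equation}
Impose also the initial condition $m_1\ge h(S'_1,S_1)$. Require the same
inequality of the first spinon of each other color, after its labels have
been carried to the first position by the combinatorial $R$-matrix.
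{\em Then the vectors (\ref{0.2}) form a basis of $L(\mu)$.}

For general $\g$ the subsets are replaced by elements of Kashiwara's
fundamental crystals $B_i$. A spinon is labelled by a pair of such
elements. One is a step of a fusion path and the other is a polarization.
The difference and initial conditions do not depend on the level or on the
highest weights, which only restrict the fusion path. The general statement
is Theorem \ref{T4.1}. It covers the standard modules, the Weyl modules at
irrational level, and the generic Verma modules at every noncritical level.

\subsection{} Let $\mu,\nu$ be dominant integral of level $k$, and
$\mu',\nu'$ of level $k'$. The multiplicity space of $L(\nu+\nu')$ in
$L(\mu)\otimes L(\mu')$ is a coset space in the sense of \cite{GKO}.
Contracting the polarizations of two intertwining operators, one at each
level, gives operators between these spaces. We call them {\em kinks}. They
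have the same labels as spinons, but both members of the pair are now steps
of fusion paths. Theorem \ref{T4.2} says that the kink monomials which
satisfy the same difference and initial conditions form a basis of the
coset space. It too holds for the nonintegral weights mentioned above.

In types $A$ and $C$ every dominant integral weight of level $k+k'$ has the
form $\nu+\nu'$, so all diagonal coset spaces are covered. In every type
the coset vertex operator algebra itself is covered. For simply laced $\g$
and $k'=1$ the coset spaces are modules over the principal $W$-algebra
\cite{ACL}.

\subsection{} Spinon bases were found for $sl(2)$ at level one in
\cite{BPS,BLS}, proposed for $sl(2)$ at higher level in \cite{BLS}, and
studied for $sl(n)$ at level one in \cite{BS}. Generic $sl(2)$ modules were
treated in \cite{FIJKMY}. Nakayashiki and Yamada \cite{NY} proved the
crystal limit of the $sl(2)$ statement, both for modules and for RSOS
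models; see also \cite{ANOT}. A basis of Virasoro minimal modules with
$1<p'/p<2$ in the modes of the $(2,1)$ field is given in \cite{FJMMT}. Its
unitary case corresponds to $\g=sl(2)$, $k'=1$ above.

In higher rank and level, spinon character formulas appear in
\cite{HKKOTY,HKOTT}. The closest result on modules is the theorem of Kato
and Loktev \cite{KL} that standard modules are filtered by global Weyl
modules, with restricted Kostka polynomials as multiplicities. It accounts
for the spinon character formula built on the vacuum, but it does not give
a basis of monomials in intertwining operators. We know of no earlier such
basis with rank and level both greater than one.

Our main tool is the description by Beck and Nakajima \cite{BN} of the
two-sided cells of the modified quantum affine algebra. It attaches a spinon
monomial to each canonical basis element. We determine which monomials come
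from $U(\hat\n_+)$, and we show that the canonical basis pairs
unitriangularly with the vectors they create.

Several ideas are borrowed. The labelling of vertex operators by crystal
elements is from \cite{DJO}, and the triangularity of their compositions is
that of the fusion matrices of \cite{EV}. Section 3 is modelled on
Kashiwara's string property \cite{Ka1} and on the lifting property of the
Bruhat order. Results related to that section are the nonsymmetric Cauchy
identity in \cite{CK}, the affine RSK correspondence in \cite{KwL}, and the
Peter--Weyl theorem in \cite{FKMO}.

The second problem is not solved completely. We do not treat admissible
modules of fractional level. Outside types $A$ and $C$, we do not treat
coset spaces whose diagonal weight is not of the form $\nu+\nu'$.

\subsection{} Section 1 describes the canonical basis by words. Section 2
constructs spinons and kinks. Section 3 finds the initial conditions.
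Section 4 proves the basis theorems, and Section 5 gives the character
formulas. The table in the Appendix illustrates Example 4.1.

\section{Level zero modules and canonical bases}

Let $\g=\n_-\oplus\h\oplus\n_+$, $L\g:=\g\otimes\C[t^{\pm1}]$ and
$\ga=L\g\oplus\C c\oplus\C d$. The Chevalley generators are $e_j,f_j,h_j$,
$j\in\hat I:=\{0,\dots,n\}$, and $I:=\hat I\setminus\{0\}$. Let $U$ be the
enveloping algebra of $[\ga,\ga]$, with its subalgebras $U^\pm$. Let
$\sigma$ be the antiautomorphism of $U$ which exchanges $e_j$ and $f_j$.
We denote by $\delta$ the null root and by $\hat Q_+$ the monoid generated
by the simple roots $\alpha_j$, $j\in\hat I$.

The weight lattice $P$ of $\g$ is regarded as a set of weights of $\ga$
vanishing on $c$ and $d$. Its dominant part $P_+$ carries the dominance
order, and $W$ is the Weyl group of $\g$. For $\lambda\in P_+$ let
$\Pi(\lambda)$ be the set of weights of the irreducible $\g$-module with
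highest weight $\lambda$. An integrable $L\g$-module is {\em bounded by}
$\lambda$ if its $\g$-weights lie in $\Pi(\lambda)$.

Except in the proof of Lemma \ref{L1.2}, the quantum parameter $q_s$ is
specialized to $1$. We identify a crystal element with its global basis
vector, and in a tensor product we use the tensor product basis. We follow
the conventions of \cite{BN}. Thus $\tf_j$ acts on the first factor of
$p\otimes p'$ exactly when $\vp_j(p)>\ve_j(p')$. We write $\te_j^{\max}p$
and $\tf_j^{\max}p$ for the top and the bottom of the $j$-string through
$p$. We use the following known results.

\medskip\noindent{\bf (F1)} \cite{L,Ka3} Let $M$ be an integrable module
with a global basis. Then $f_j^mM$ is spanned by the basis vectors with
$\ve_j\ge m$, and $e_j^mM$ by those with $\vp_j\ge m$. If $\vp_j(b)=0$ and
$m=\ve_j(b)$, then $e_j^mb/m!\equiv\te_j^mb$ modulo $e_j^{m+1}M$.

\medskip\noindent{\bf (F2)} \cite{AK,Ka3,CP} For $i\in I$ the fundamental
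extremal weight module $V_i$ is bounded by $\varpi_i$. It is generated by a
vector $u_i$ of weight $\varpi_i$ and has a global basis $B_i$. It has an
$L\g$-automorphism $z$ of weight $\delta$, which permutes $B_i$ with
finitely many orbits. The elements of $\g$-weight $\varpi_i$ are the
$z^ru_i$, and
\begin{equation}\label{1.1}
(h\otimes t^r)u_i=\varpi_i(h)(t_iz)^ru_i\qquad(h\in\h)
\end{equation}
for a sign $t_i$. The module $\bar V_i:=V_i/(z-1)V_i$ is killed by
$(t-t_i)^mL\g$ for large $m$.

For a sequence of colors $\bi=(i_1,\dots,i_N)$ let $V_\bi$, $B_\bi$,
$\bu=\bu_\bi$ be the corresponding tensor products. We call
$\lambda=\sum_a\varpi_{i_a}$ the {\em shape} of $\bi$. Let $z_a$ be $z$
acting on the $a$th factor, and $z^c:=\prod_az_a^{c_a}$ for $c\in\Z^N$. The
quotient $\bar B_\bi$ of $B_\bi$ by these shifts is a finite regular
crystal. It is simple, so its extremal elements have weights in $W\lambda$.

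There is a function $H:B_i\otimes B_i\to\Z$, constant on connected
components, with
\[
H(u_i\otimes u_i)=0,\qquad H(z^rp\otimes z^lp')=H(p\otimes p')+l-r .
\]
For $i\ne i'$ there is a crystal isomorphism
$R:B_i\otimes B_{i'}\to B_{i'}\otimes B_i$ with
$R(u_i\otimes u_{i'})=u_{i'}\otimes u_i$, $Rz_1=z_2R$ and $Rz_2=z_1R$.
These are the local energy and the combinatorial $R$-matrix.

\medskip\noindent{\bf (F3)} \cite{L,Ka2} The modified algebra
$\dU=\bigoplus_{\xi\in P}U1_\xi$ acts on integrable $L\g$-modules, with
$1_\xi$ the projection onto $\g$-weight $\xi$. It is graded by the root
lattice of $\ga$; we call this grading the degree. It has a canonical basis
$\dB$, preserved by $\sigma$ and by Kashiwara's involution $*$, and $\dB$ is
a crystal. We call this the left crystal structure, and its conjugate by
$\sigma$ the right one.

Let $\Lambda,\Lambda'$ be dominant integral with $\Lambda-\Lambda'=\xi$.
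The surjection $\dU1_\xi\to L(\Lambda)\otimes L(\Lambda')^*$ maps a
subcrystal of $\dB$ onto the global basis and kills the other elements.
Each element of $\dB\cap\dU1_\xi$ survives when $\Lambda$ is large. Every
integrable module generated by a vector of weight $\xi$ is a quotient of
one of these tensor products.

Finally, $\dB\cap\dU1_\xi\cong B(\infty)\otimes t_\xi\otimes B(-\infty)$.
For $G$ in the canonical basis $B(-\infty)$ of $U^+$, the element
$u_\infty\otimes t_\xi\otimes G$ is $G1_\xi$. Let $\dB^+$ be the set of all
these elements $G1_\xi$.

\medskip\noindent{\bf (F4)} \cite[Theorem 4.16]{BN} Let $\bi$ be monotone,
of shape $\lambda=\sum_im_i\varpi_i$. Let $B^0_\bi$ be the connected
component of $\bu$; as a crystal with a marked element it depends only on
$\lambda$. The quantum extremal weight module $V(\lambda)$ embeds in the
quantum $V_\bi$, its generator going to $\bu$. Its global basis consists of
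the vectors $\chi(z)G(\ba)$. Here $\ba\in B^0_\bi$, $G(\ba)\equiv\ba$ modulo
$q_s$, and $\chi$ is an irreducible character of $\prod_iGL(m_i)$. The
$z_a$ with $i_a=i$ serve as eigenvalues for the $i$th factor. The
one-dimensional characters preserve $B^0_\bi$, with quotient $\bar B_\bi$.

\medskip\noindent{\bf (F5)} (\cite[Theorem 4.18 and \S6]{BN}, summarized in
\cite{N}.) The basis $\dB$ is the disjoint union of cells $\dB[\lambda]$,
$\lambda\in P_+$. The cells with $\lambda'\ge\lambda$ span a two-sided ideal
$\dU[{\ge}\lambda]$, and those with $\lambda'>\lambda$ span an ideal
$\dU[{>}\lambda]$. The cell $\dB[\lambda]$ is indexed by triples
$(\ba,\chi,\bb)$ with $\ba,\bb\in B^0_\bi$, subject to
\[
(\chi_0\ba,\chi,\bb)=(\ba,\chi_0\chi,\bb)=(\ba,\chi,\chi_0^{-1}\bb)
\]
for one-dimensional $\chi_0$. One has
\begin{equation}\label{1.2}
(\ba,\chi,\bb)\equiv x\,1_\lambda\,\sigma(y)\pmod{\dU[{>}\lambda]},
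\end{equation}
where $x$ and $y$ take the generator of $V(\lambda)$ to $\chi G(\ba)$ and
$G(\bb)$. The left crystal structure acts on $\ba$ and the right one on
$\bb$. The map $\sigma$ exchanges $\ba$ and $\bb$ and dualizes $\chi$. Also
$1_\lambda=(\bu,1,\bu)$.

\medskip We draw three consequences.

\begin{Lemma}\label{L1.1}
Let $\bi$ have shape $\lambda$, and let $\xi\in W\lambda$. Every element of
$B_\bi$ is taken to an element of $\g$-weight $\xi$ by some product of the
operators $\te_j^{\max}$. The same holds for the operators $\tf_j^{\max}$.
\end{Lemma}

\Proof Work in $\bar B_\bi$. The operator $\te_j^{\max}$ does not shorten
the weight, and it lengthens it unless the element is an end of its
$j$-string. Pass to a reachable element $\bb$ with longest weight. Every
element reachable from $\bb$ is then an end of each of its strings.

Let $S_x$ be Kashiwara's action of the affine Weyl group. Following a
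reduced word for $x$, we see that $S_x\bb$ is reachable whenever $\wt\bb$ is
nonpositive on all the positive coroots inverted by $x$. The alcoves of the
inverses of these $x$ include all alcoves deep inside a Weyl chamber. Hence
these $x$ meet every coset of the kernel of the action, which has finite
index. So the whole orbit of $\bb$ is reachable and $\bb$ is extremal. By
(F2) the weights of the orbit form $W\lambda$. The second statement is
symmetric.\qed

For two sequences of weights of $\ga$, write
$(\gamma_a)\succeq(\gamma'_a)$ if their sums agree and
$\sum_{a\le l}(\gamma_a-\gamma'_a)\in\hat Q_+$ for all $l$. Write $\succ$ if
moreover the sequences differ. We compare pure tensors by their sequences of
weights.

\begin{Lemma}\label{L1.2}
In (F4), let $z^c$ be the lowest weight monomial of $\chi$, so that $c$ is
weakly increasing along each color. Then $\chi(z)G(\ba)$ equals $z^c\ba$
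plus a combination of elements $\succ z^c\ba$.
\end{Lemma}

\Proof The other monomials of $\chi$ have larger partial sums of exponents.
So it suffices to treat $\chi=1$. Work with generic $q_s$. Let $\psi$ be the
bar involution of the tensor factors followed by the quasi-$R$-matrix
\cite[Ch.~4]{L}. It takes values in a completion of $V_\bi$ and satisfies
$\psi(xv)=\bar x\psi(v)$. It sends each element of $B_\bi$ to itself plus
terms that are greater for $\succ$. Since $\bu$ has $\g$-weight $\lambda$,
we get $\psi(\bu)=g(z)\bu$, where the series $g$ is $1$ plus greater
monomials.

Now $G(\ba)=x\bu$ for a bar invariant element $x$ of the integral form.
Hence $\psi(G(\ba))=g(z)G(\ba)$. Let $\ba'$ be minimal among the elements
occurring in $G(\ba)$. Its coefficient is then a bar invariant Laurent
polynomial in $q_s$. It is regular at $q_s=0$ with value
$\delta_{\ba\ba'}$, so it equals $\delta_{\ba\ba'}$. Thus $\ba$ is the only
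minimal element, and its coefficient is $1$.\qed

\begin{Lemma}\label{L1.3}
If $T$ is bounded by $\lambda$ and $\lambda'\not\le\lambda$, then
$\dB[\lambda']$ annihilates $T$.
\end{Lemma}

\Proof By (F3) we may take $T$ to be a quotient of
$M=L(\Lambda)\otimes L(\Lambda')^*$ and consider the action on its
generator. The cells with $\lambda'\not\le\lambda$ span a submodule $M'$ of
$M$. It inherits (F1), by complete reducibility for $sl(2)$. Suppose that its
image $T'$ in $T$ is nonzero. Choose a basis vector $\beta$ of $M'$ with
nonzero image, whose $\g$-weight $\xi$ is a longest weight of $T'$.

If $\xi(h_j)\ge0$, then $\xi+\alpha_j$ is longer than $\xi$. So
$\beta\notin f_jM'$ and $\te_j^{\max}\beta=\beta$. If $\xi(h_j)=-m<0$, then
$\xi-\alpha_j$ is longer, and so $\vp_j(\beta)=0$. By (F1),
$\te_j^{\max}\beta$ then has the same image as $e_j^m\beta/m!$, and this
image is nonzero. In both cases $\te_j^{\max}\beta$ has the properties
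required of $\beta$. By Lemma \ref{L1.1} and (F5), $T'$ has the weight
$\lambda'$, where $\beta\in\dB[\lambda']$. But
$\lambda'\notin\Pi(\lambda)$.\qed

\noindent{\bf Definition 1.1} A {\em letter} of color $i$ is a pair
$w=[p,b]$ of elements of $B_i$, taken modulo $[zp,zb]=[p,b]$. Its degree is
$\deg w:=\wt p-\wt b$. A {\em word} is a sequence
$\bw=(w_1,\dots,w_N)$ of letters $w_a=[p_a,b_a]$ with weakly increasing
colors $\bi$. Its degree is $\sum_a\deg w_a$. Its two {\em paths} are
\[
\bp=p_1\otimes\dots\otimes p_N\in B_\bi,\qquad
\bb=b_N\otimes\dots\otimes b_1\in B_{\bi'},
\]
where $\bi'$ is $\bi$ reversed. We write $\bw=[\bp,\bb]$. The word is
{\em normal} if it satisfies the {\em difference conditions}
\begin{equation}\label{1.3}
H(p_a\otimes p_{a+1})+H(b_{a+1}\otimes b_a)\ge0\qquad\text{whenever }i_a=i_{a+1}.
\end{equation}

\begin{Proposition}\label{P1.1}
The cell $\dB[\lambda]$ is in degree-preserving bijection with the normal
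words of shape $\lambda$. The left crystal structure acts on $\bp$ and the
right one on $\bb$.
\end{Proposition}

\Proof Send $(\ba,\chi,\bb)$ to $[z^c\ba,\bb]$, with $c$ as in Lemma
\ref{L1.2} and $\bb$ viewed in $B^0_{\bi'}$. Conversely, any word can be
written as $[z^c\ba,\bb]$ with $\ba\in B^0_\bi$, $\bb\in B^0_{\bi'}$ and
$c\in\Z^N$, uniquely up to one-dimensional characters. On $B^0_\bi$ and
$B^0_{\bi'}$, the value of $H$ on adjacent factors of equal color is zero.
So the left side of (\ref{1.3}) is $c_{a+1}-c_a$. Thus the word is normal
exactly when $c$ is the lowest weight of some $\chi$.\qed

From now on we identify normal words with elements of $\dB$. In particular
the letters of color $i$ form $\dB[\varpi_i]$. Those in $\dU1_{\varpi_i}$
are the $[p,u_i]$, and $[p,u_i]$ sends $u_i$ to $p$. Hence the kernel of
$\dU1_{\varpi_i}\to V_i$ lies in $\dU[{>}\varpi_i]$. It follows from
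(\ref{1.2}) that, for all $x,y\in U$,
\begin{equation}\label{1.4}
x\,1_{\varpi_i}\sigma(y)\equiv[xu_i,\,yu_i]\pmod{\dU[{>}\varpi_i]},
\end{equation}
where the bracket is extended bilinearly.

\begin{Proposition}\label{P1.2}
Let $\bw$ be a normal word with colors $\bi$, and let $T_a$ be bounded by
$\varpi_{i_a}$. Then $\bw$ acts on $T_1\otimes\dots\otimes T_N$ as
\[
w_1\otimes\dots\otimes w_N+\sum_{\bw'}c_{\bw'}\,w'_1\otimes\dots\otimes w'_N .
\]
The sum is finite and runs over words with colors $\bi$ such that
$(\deg w'_a)\succ(\deg w_a)$.
\end{Proposition}

\Proof The tensor product is bounded by the shape $\lambda$. So $\bw$ acts
as the element $x1_\lambda\sigma(y)$ of (\ref{1.2}), by Lemma \ref{L1.3}.
The idempotent $1_\lambda$ acts as $\bigotimes_a1_{\varpi_{i_a}}$. Expand
the coproducts of $x$ and $y$, and apply (\ref{1.4}) and Lemma \ref{L1.3}
in each factor. The result is the bracket of $x\bu_\bi$ with $y\bu_\bi$,
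taken factor by factor.

By Lemma \ref{L1.2}, $x\bu_\bi$ is $\bp$ plus greater terms, and
$y\bu_{\bi'}$ is $\bb$ plus greater terms. Reversal of the factors is an
isomorphism $V_{\bi'}\to V_\bi$, and it reverses $\succ$. So $y\bu_\bi$ is
$b_1\otimes\dots\otimes b_N$ plus smaller terms. Since
$\deg[p,b]=\wt p-\wt b$, the statement follows.\qed

\section{Intertwining operators (spinons and kinks)}

For a weight $\nu$ of $\ga$ put $J(\nu):=\{j\in\hat I:\nu(h_j)\in\Z\}$. Call
$\nu$ {\em dominant} if $\nu(h_j)\ge0$ for $j\in J(\nu)$. We identify
$L(\nu+\delta)$ with $L(\nu)$, since they differ only by a shift of $d$.
Let $v_\nu^*$ be the functional on $L(\nu)$ giving the coefficient of
$v_\nu$. Duals are restricted duals.

\medskip\noindent{\bf Definition 2.1} A dominant weight $\nu$ is {\em tame}
if, for every dominant $\mu\in\nu+P$,
\begin{equation}\label{2.1}
L(\mu)\cong U^-\Big/\sum_{j\in J(\nu)}U^-f_j^{\mu(h_j)+1}.
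\end{equation}

Dominant integral weights are tame \cite[Corollary 10.4]{K}. So is a dominant
weight $\nu$ of noncritical level whose integral real roots all lie in the
span of the $\alpha_j$, $j\in J(\nu)$. Indeed, by \cite{KK} every composition
factor of the right side of (\ref{2.1}) has highest weight
$x(\mu+\rho)-\rho$ with $x$ in the Weyl group of $J(\nu)$. This weight is
dominant only for $x=1$. Examples are $k\Lambda_0+\lambda$ with
$k\notin\mathbb Q$ and $\lambda\in P_+$, and generic weights of any
noncritical level.

Fix a color $i$ and put $s=t-t_i$. A {\em local module} is a
finite-dimensional $L\g$-module $\bar T$ killed by $s^mL\g$ for large $m$.
By Taylor expansion, this is the same as a finite-dimensional
$\g[s]$-module killed by some $s^m\g[s]$. Its {\em loop module} is
$T=\bar T\otimes\C[z^{\pm1}]$, on which $x\otimes t^r$ acts as
$(x\otimes t^r)\otimes z^r$ and $d$ as $z\,d/dz$. For instance, $V_i$ is the
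loop module of $\bar V_i$.

An {\em intertwining operator} is a $\ga$-map
$\Phi:L(\nu)\otimes T\to L(\mu)$, where $T$ is a loop module. We write
$\Phi(\tau)=\Phi(\,\cdot\otimes\tau)$. For $\bar\tau\in\bar T$, the operators
$\Phi(\bar\tau\otimes z^r)$ are the Fourier coefficients of a field. When
$\bar T$ is an evaluation module, this is a primary field \cite{TK}.

\begin{Lemma}\label{L2.1}
Let $\nu$ be tame and let $\mu\in\nu+P+\Z\delta$ be dominant. Let $\tau^*$
be a functional on $T$ supported in weight $\mu-\nu$. Suppose that it
vanishes on $f_j^{\nu(h_j)+1}T$ for $j\in J(\nu)$. Then there is a unique
intertwining operator with
$\langle v_\mu^*,\Phi(\tau)v_\nu\rangle=\tau^*(\tau)$.
\end{Lemma}

\Proof By (\ref{2.1}), the space of $U^-$-coinvariants of $L(\nu)\otimes T$
is $T/\sum_jf_j^{\nu(h_j)+1}T$. So $\tau^*$ determines a $\ga$-map from
$L(\nu)\otimes T$ to the contragredient Verma module of weight $\mu$. For
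$j\in J(\nu)$, $sl(2)$ theory shows that a vector of weight $\mu$ in
$e_j^{\mu(h_j)+1}(L(\nu)\otimes T)$ lies in the image of $f_j$. It is
therefore sent to zero. By (\ref{2.1}) for $\mu$, this says that the image
of the map lies in $L(\mu)$.\qed

\noindent{\bf Definition 2.2} Let $\nu,\nu'$ be tame. A letter $w=[p,b]$ of
color $i$ is {\em allowed} at $(\nu,\nu')$ if
\begin{equation}\label{2.2}
\ve_j(p)\le\nu(h_j)\quad(j\in J(\nu)),\qquad
\vp_j(b)\le\nu'(h_j)\quad(j\in J(\nu')).
\end{equation}
The weights $\mu=\nu+\wt p$ and $\mu'=\nu'-\wt b$ are then dominant, hence
tame. A {\em realization} of $w$ consists of a loop module $T$ bounded by
$\varpi_i$, a functional $\tau^*$ supported in weight $\wt p$, and a vector
$\tau$ of weight $\wt b$, such that
\begin{gather}
\tau^*\bigl(f_j^{\nu(h_j)+1}T\bigr)=0\quad(j\in J(\nu)),\qquad
f_j^{\nu'(h_j)+1}\tau=0\quad(j\in J(\nu')),\label{2.3}\\
\tau^*(w'\tau)=\delta_{ww'}\quad\text{for all letters $w'$ of color $i$.}\label{2.4}
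\end{gather}
Lemma \ref{L2.1}, applied to $\tau^*$ and to $\tau$, gives
$\Phi:L(\nu)\otimes T\to L(\mu)$ and $\Phi':L(\nu')\otimes T^*\to L(\mu')$.
The {\em spinon} and the {\em kink} of $w$ are
\begin{align*}
X(w)&:=\Phi(\tau):\ L(\nu)\to L(\mu),\\
\Psi(w)&:=\sum_r\Phi(\tau_r)\otimes\Phi'(\tau^r):\
L(\nu)\otimes L(\nu')\to L(\mu)\otimes L(\mu'),
\end{align*}
where $\tau_r,\tau^r$ are dual weight bases of $T$ and $T^*$. For spinons
the weight $\nu'$ plays no role, and we take $J(\nu')=\emptyset$.

\medskip The sum defining $\Psi(w)$ is finite on each vector, and it commutes
with the diagonal action of $\ga$. Our theorems hold for every choice of
realizations.

\medskip\noindent{\it Example 2.1} Suppose that $\bar V_i$ is irreducible
over $\g$. This holds for all $i$ in types $A$ and $C$. Then $V_i$ has a
nondegenerate $\sigma$-contravariant form for which the $z^ru_i$ are
orthonormal. By (\ref{1.4}), the letter $[p,b]$ acts on $V_i$ by
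$v\mapsto\sum_r(z^rb,v)z^rp$. Take $T=V_i$, let $\tau^*$ be the coordinate
functional of $p$, and let $\tau$ be the vector dual to $b$ under the form.
By (F1) this is a realization. Thus the spinons are Fourier coefficients of
the fundamental primary fields. In type $A$ one has $\tau=b$, and
$X([z^mS,S'])$ is the operator $X^S_{S'}(-m)$ of the Introduction.

\medskip In general the form on $V_i$ is degenerate, and a larger module is
needed. The rest of this section is required only outside types $A$ and $C$.

\begin{Proposition}\label{P2.1}
Every allowed letter has a realization.
\end{Proposition}

\Proof Write $\varpi=\varpi_i$ and $u=u_i$. Let $y\mapsto y^\circ$ be the
antipode of $U$. Then $\omega(y):=\sigma(y)^\circ$ is the Chevalley
involution.

An {\em auxiliary module} will mean a finite direct sum of modules $L(\eta)$
for the affine algebra in the variable $s$. Here
$\eta=\kappa\Lambda_0+\bar\eta$ is dominant, $\bar\eta\in P_+$, and $\kappa$
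is a nonnegative integer or is irrational. Such a module is a union of local
modules, so $L\g$ acts on it.

\medskip{\em Step 1. Let $\pi$ be a functional on a local module $\bar T$,
supported in a $\g$-weight $\xi$ with $\nu+\xi$ dominant. Suppose that $\pi$
vanishes on $f_j^{\nu(h_j)+1}\bar T$ for $j\in J(\nu)$. Then
$\pi=\theta\iota$, where $\iota:\bar T\to M$ is a $\g[s]$-map to an auxiliary
module and $\theta$ is a functional on $M$ with the same properties as
$\pi$.}

Suppose first that $J(\nu)\ne\hat I$. For irrational $\kappa$, (\ref{2.1})
shows that $L(\eta)$ is coinduced from $\g$ to $\g[s]$. Hence $\bar T$
embeds in an auxiliary module $M$. The subalgebra of $L\g$ generated by $\h$
and the $e_j,f_j$ with $j\in J(\nu)$ is finite-dimensional and reductive. It
acts semisimply on $M$. Extend $\pi$ by zero on an invariant complement of
$\bar T$.

Suppose now that $J(\nu)=\hat I$, and let $k$ be the level and
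$\mu=\nu+\xi$. Lemma \ref{L2.1}, with $z$ set equal to $1$, gives an
$L\g$-invariant functional on $L(\mu)^*\otimes L(\nu)\otimes\bar T$. Place
the three factors at $t=\infty,0,t_i$. As usual for conformal blocks
\cite{TUY}, the functional extends to
$L(\mu)^*\otimes L(\nu)\otimes\operatorname{Ind}\bar T$, invariantly under
$\g\otimes\C[t^{\pm1},s^{-1}]$. Here $\operatorname{Ind}\bar T$ is the
induced module of level $k$.

Let $x\in\g$ be conjugate to a long root vector. The correlation function
with the field $x(\zeta)^{k+1}$ inserted is rational in $\zeta$. Its
expansion at $0$ vanishes, because $L(\nu)$ is standard. Hence its expansion
at $t_i$ vanishes. The functional therefore factors through the quotient $M$
of $\operatorname{Ind}\bar T$ by the images of the coefficients of all these
fields. This quotient is a finitely generated module over the vertex algebra
$L(k\Lambda_0)$. So it is a finite direct sum of standard modules
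\cite{DLM}. Let $\theta$ be the restriction of the functional to
$v_\mu^*\otimes v_\nu\otimes M$. It vanishes on $f_j^{\nu(h_j)+1}M$, since
$v_\mu^*f_j=0$ and $f_j^{\nu(h_j)+1}v_\nu=0$.

\medskip{\em Step 2. Let $M,M'$ be auxiliary modules. Let $m\in M$ have
$\g$-weight $\varpi$ and be killed by $\n_+[s]+s\h[s]$. Let $m'\in M'$ have
$\g$-weight $-\varpi$ and be killed by $\n_-[s]+s\h[s]$. Then there is a
$\g[s]$-invariant $\Omega\in M\otimes M'$ whose component in
$M_\xi\otimes M'_{-\xi}$ is $m\otimes m'$ for $\xi=\varpi$, and is zero for
$\xi\notin\Pi(\varpi)$.}

By bilinearity we may assume that $M=L(\eta)$ and $M'=L(\eta')$, of levels
$\kappa$ and $\kappa'$, and that $m,m'$ are homogeneous. In this step we
rename $s$ as $t$.

Let $v_0$ be the vacuum of $L(\kappa\Lambda_0)$. Skew symmetry \cite{FHL}
gives fields $Y(m,\zeta)$ from $L(\kappa\Lambda_0)$ to $L(\eta)$ with
$Y(m,\zeta)v_0=e^{\zeta L_{-1}}m$. Let $A$ be the constant term, so that
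$Av_0=m$. By the commutator formula, the coefficients of the fields of the
vectors in $U(\g[t])m$ span an $L\g$-module. It is bounded by $\varpi$. By
Lemma \ref{L1.3} and (\ref{1.4}), the formula
\[
\pi(xu):=\langle v_\eta^*,(\operatorname{ad}x)(A)\,v_0\rangle
\]
therefore defines a homogeneous functional on $V_i$. It vanishes on
$f_j^{\kappa\Lambda_0(h_j)+1}V_i$ for $j\in J(\eta)$. For $x\in U(\g[t])$ we
have
\begin{equation}\label{2.5}
\pi(xu)=\langle v_\eta^*,xm\rangle,\qquad \pi(z^rxu)=0\quad(r>0),
\end{equation}
the second equality by (\ref{1.1}).

The same construction for $m'$, twisted by $\omega$, gives a homogeneous
functional $\pi'$ on $V_i$. It vanishes on
$e_j^{\kappa'\Lambda_0(h_j)+1}V_i$ for $j\in J(\eta')$. For
$y\in U(\g[t])$,
\begin{equation}\label{2.6}
\pi'(\sigma(y)u)=\langle v_{\eta'}^*,y^\circ m'\rangle,\qquad
\pi'(z^r\sigma(y)u)=0\quad(r<0).
\end{equation}

Define a functional $F$ on $\dU$ by
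$F([p',b'])=\sum_r\pi(z^rp')\pi'(z^rb')$ on letters of color $i$, and by
zero on the rest of $\dB$. It is supported in one degree of
$1_{\bar\eta}\dU1_{-\bar\eta'}$. By (F1), every letter in its support
satisfies
\[
\ve_j(p')=\vp_j(b')=0\ \ (j\in I),\qquad
\vp_j(p')\le\eta(h_j)\ \ (j\in J(\eta)),\qquad
\ve_j(b')\le\eta'(h_j)\ \ (j\in J(\eta')).
\]
By (F3), each coordinate functional of $\dB$ factors through an integrable
module with a global basis. Applying (F1) and $\sigma$, we find that $F$
vanishes on
\[
f_j\dU,\qquad \dU f_j,\qquad e_j^{\eta(h_j)+1}\dU,\qquad\dU e_j^{\eta'(h_j)+1}
\]
for the same ranges of $j$. By (\ref{2.1}), these correspond to the defining
relations of $M^*$ and $M'^*$ as cyclic right $\g[t]$-modules. Hence
\[
\langle v_\eta^*x\otimes v_{\eta'}^*y^\circ,\Omega\rangle:=F(xy1_{-\bar\eta'}),
\qquad x,y\in U(\g[t]),
\]
defines a homogeneous element $\Omega\in M\otimes M'$. It is invariant by
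its definition.

The component of $\Omega$ in $M_\xi\otimes M'_{-\xi}$ is given by
$F(x1_\xi y)$. If $\xi\notin\Pi(\varpi)$, then $1_\xi$ lies in a cell
$\dB[\lambda']$ with $\lambda'\not\le\varpi$, so this vanishes. For
$\xi=\varpi$, formulas (\ref{1.4}), (\ref{2.5}) and (\ref{2.6}) give
$F(x1_\varpi y)=\langle v_\eta^*,xm\rangle\langle v_{\eta'}^*,y^\circ m'\rangle$,
as required.

\medskip{\em Step 3.} Let $[p,b]$ be allowed, and let $\bar p^*,\bar b^*$ be
the corresponding coordinate functionals on $\bar V_i$. Apply Step 1 to
$\bar p^*$ and $\nu$, obtaining $M,\iota,\theta$. Apply it also to
$\bar b^*$ and $\nu'$ on the $\omega$-twist of $\bar V_i$, obtaining
$M',\iota',\theta'$. This twist is local because $t_i^{-1}=t_i$. The
hypotheses of Step 1 hold by (\ref{2.2}) and (F1).

Let $\Omega$ be given by Step 2 for $m=\iota(\bar u)$ and
$m'=\iota'(\bar u)$. Let $\bar T\subset M$ be the smallest subspace with
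$\Omega\in\bar T\otimes M'$. It is a local module bounded by $\varpi$. Put
$\bar\tau^*=\theta|_{\bar T}$ and $\bar\tau=(1\otimes\theta')\Omega$.
Invariance gives $y\bar\tau=(1\otimes\theta'y^\circ)\Omega$ for $y\in U$.
Hence the conditions (\ref{2.3}) hold for $\bar\tau^*$ and $\bar\tau$, and
\[
\bar\tau^*\bigl(x1_\varpi\sigma(y)\bar\tau\bigr)
=\theta(xm)\,\theta'(\omega(y)m')=\bar p^*(x\bar u)\,\bar b^*(y\bar u).
\]
By (\ref{1.4}), $\bar\tau^*([p',b']\bar\tau)$ is $1$ if $p',b'$ are shifts of
$p,b$, and is $0$ otherwise. Lift $\bar\tau^*$ and $\bar\tau$ to the loop
module, in the weights $\wt p$ and $\wt b$. Among the letters with value
$1$, only $[p,b]$ has degree $\wt p-\wt b$. This proves (\ref{2.4}).\qed

\noindent{\it Remark 2.1} For standard modules the functional $\theta$ comes
from a three-point conformal block. So in every type the spinons just
constructed are finite sums of Fourier coefficients of intertwining
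operators for the vertex operator algebra $L(k\Lambda_0)$.

\section{Initial conditions}

We now decide which normal words belong to $\dB^+$. Fix weakly increasing
colors $\bi$ of shape $\lambda$.

\medskip\noindent{\bf Definition 3.1} Let $\Sigma\subset B_\bi$ and
$\Sigma'\subset B_{\bi'}$ be $j$-strings. The {\em hook} of
$\Sigma\times\Sigma'$ consists of the pairs $(\bp,\bb)$ in which $\bp$ is the
top of $\Sigma$ or $\bb$ is the bottom of $\Sigma'$. A subset of
$B_\bi\times B_{\bi'}$ has the {\em hook property} if, for all $j\in\hat I$
and all $\Sigma,\Sigma'$, its intersection with $\Sigma\times\Sigma'$ is
empty, the hook, or everything.

\medskip Intersections of such subsets again have the hook property.

\begin{Lemma}\label{L3.1}
A subset with the hook property is determined by the pairs
$(z^c\bu,z^{c'}\bu)$ which it contains.
\end{Lemma}

\Proof The following two moves do not affect membership.
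\begin{enumerate}
\item[(a)] Replace $\bb$ by $\te_j^{\max}\bb$. If $\bb$ was the bottom of its
$j$-string, also replace $\bp$ by $\te_j^{\max}\bp$.
\item[(b)] Replace $\bp$ by $\tf_j^{\max}\bp$. If $\bp$ was the top of its
$j$-string, also replace $\bb$ by $\tf_j^{\max}\bb$.
\end{enumerate}
By Lemma \ref{L1.1}, moves (a) bring the $\g$-weight of $\bb$ into
$W\lambda$. It stays there under all further moves. Moves (b) then bring the
$\g$-weight of $\bp$ to $\lambda$. Finally, moves (a) with $j\in I$ bring the
$\g$-weight of $\bb$ to $\lambda$ without changing $\bp$.\qed

For $G$ in the canonical basis of $U^+$, let $l_j(G)$ be the largest $m$ with
$G\in e_j^mU^+$, and $r_j(G)$ the largest $m$ with $G\in U^+e_j^m$. The
spaces $e_j^mU^+$ and $U^+e_j^m$ are spanned by canonical basis elements
\cite[Theorem 14.3.2]{L}. If $G$ has degree $\gamma$, then
\begin{equation}\label{3.1}
l_j(G)+r_j(G)\ge\gamma(h_j).
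\end{equation}
This known inequality is the tensor product rule applied to Kashiwara's
embedding \cite[Theorem 2.2.1]{Ka1}, which gives
$l_j\ge r_j+(\gamma-r_j\alpha_j)(h_j)$.

\begin{Lemma}\label{L3.2}
{\rm (a)} If $[\bp,\bb]=1_{\xi'}G1_\xi\in\dB^+$, then
\begin{equation}\label{3.2}
\vp_j(\bp)=\max\{l_j(G),\xi'(h_j)\},\qquad
\ve_j(\bb)=\max\{r_j(G),-\xi(h_j)\}.
\end{equation}
{\rm (b)} The pairs whose word is normal and lies in $\dB^+$ form a set with
the hook property.

\noindent{\rm (c)} A normal word $[z^c\bu,\bu]$ lies in $\dB^+$ if and only
if all $c_a\ge0$.
\end{Lemma}

\Proof Apply the tensor product rule to $u_\infty\otimes(t_\xi\otimes G)$.
Here $\vp_j(u_\infty)=0$, $\vp_j(t_\xi\otimes G)=l_j$ and
$\ve_j(t_\xi\otimes G)=l_j-\xi'(h_j)$. This gives the first formula in (a).
It also shows that $\dB^+$ is stable under raising $\bp$, and that the whole
$j$-string of $\bp$ stays in $\dB^+$ when $l_j\ge\xi'(h_j)$. The last
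inequality holds whenever $\bp$ is not the top of its string, because
$\ve_j(\bp)=\max\{0,l_j-\xi'(h_j)\}$.

The map $\sigma$ is the composite of $*$ with the automorphism exchanging
$e_j$ and $f_j$. So the same argument, applied to $1_{-\xi}G^*$, gives the
second formula in (a). It shows that $\dB^+$ is stable under lowering $\bb$,
and that the whole string of $\bb$ stays in $\dB^+$ when $r_j\ge-\xi(h_j)$.
This holds whenever $\bb$ is not the bottom of its string.

Suppose that the set in (b) meets $\Sigma\times\Sigma'$. Then it contains the
corner, where $\bp$ is the top and $\bb$ the bottom. There
$l_j\le\xi'(h_j)$ and $r_j\le-\xi(h_j)$. By (\ref{3.1}) both are
equalities, so the set contains the hook. If it contains a pair outside the
hook, we may move along $\Sigma$ and then along $\Sigma'$, and so it contains
everything. This proves (b).

For (c), the normal word $[z^c\bu,\bu]$ sends $\bu\in V_\bi$ to
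$\chi(z)\bu$, where $\chi$ has lowest weight $c$. The remaining basis
elements of $1_\lambda\dU1_\lambda$ lie in higher cells and kill $\bu$. So
the words of this form which lie in $\dB^+$ give a basis of
$1_\lambda U^+\bu$. By the Poincar\'e--Birkhoff--Witt theorem, this space is
$U(t\h[t])\bu$. By (\ref{1.1}), it consists of the vectors $f(z)\bu$ with
$f$ a polynomial symmetric in the variables of each color. Finally, $\chi$
is a polynomial exactly when $c\ge0$.\qed

For $p,b\in B_i$ write $p\unrhd b$ if $[p,b]\in\dB^+$. By the two lemmas,
this relation has a purely combinatorial description: {\em it is the unique
relation with the hook property such that $z^ru_i\unrhd z^lu_i$ if and only
if $r\ge l$.} The moves in the proof of Lemma \ref{L3.1} compute it.

Two adjacent letters of different colors are {\em exchanged} by applying $R$
to $p_a\otimes p_{a+1}$ and to $b_{a+1}\otimes b_a$. By (F2) this is well
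defined on letters.

\medskip\noindent{\bf Definition 3.2} A word is {\em admissible} if it
satisfies (\ref{1.3}) and the following {\em initial conditions}. For each
color that occurs, carry the first letter of that color to position $1$ by
exchanges. The resulting first letter $[p,b]$ must satisfy $p\unrhd b$.

\begin{Theorem}\label{T3.1}
The set $\dB^+$ is the set of admissible words.
\end{Theorem}

\Proof The pairs satisfying (\ref{1.3}) form a union of products of
connected components, so they have the hook property. We claim that each
initial condition has it too. Since $R$ is a crystal isomorphism, it
suffices to consider the condition $p\unrhd b$ on pairs
$(p\otimes\bp',\bb'\otimes b)$.

At the top of a $j$-string of elements $p\otimes\bp'$, the factor $p$ is the
top of its own string. Going down, $\tf_j$ acts for a while on $p$ and
afterwards only on $\bp'$. So $p$ is a top either along the whole string or
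only at its top element. Likewise, along a string of elements
$\bb'\otimes b$, the factor $b$ is a bottom either throughout or only at the
bottom element. The preimage of a hook is therefore a hook or everything.
This proves the claim.

On a word $[z^c\bu,\bu]$, exchanges just permute the exponents. Such a word
is admissible exactly when $c$ is nonnegative and weakly increasing along
each color. The theorem now follows from Lemmas \ref{L3.1} and
\ref{L3.2}.\qed

\noindent{\it Example 3.1} Let $\g=sl(n+1,\C)$. The crystal $B_i$ consists of
the elements $z^rS$, of weight $\epsilon_S+r\delta$. Its strings have at
most two elements. The energy $H(p\otimes p')$ is the least coefficient of
$\wt p'-\wt p$ in the basis $\alpha_0,\dots,\alpha_n$. Indeed, an arrow
$\tf_j$ changes only the $j$th coefficient, and both before and after the
arrow this coefficient is at least the smaller of its two neighbors. Thus
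$H(S\otimes S')=-h(S,S')$.

Also $p\unrhd b$ if and only if $\wt p-\wt b\in\hat Q_+$. To check the hook
property of the latter condition, suppose that it holds somewhere on
$\Sigma\times\Sigma'$. Then the difference $\gamma$ at the corner lies in
$\hat Q_+$. If either string is nontrivial, then $\gamma(h_j)>0$, so
$\gamma-\alpha_j\in\hat Q_+$. Hence the condition holds on the hook, and
there is at most one other pair. For the letters $[z^{m_a}S_a,S'_a]$,
admissibility is therefore the set of conditions stated in Section 0.2.

\section{Spinon bases for modules and coset spaces}

\noindent{\bf Definition 4.1} Let $\nu$ be tame and let $\mu\in\nu+P$ be
dominant. Let $\mathfrak B(\nu,\mu)$ be the set of admissible words
$[\bp,\bb]$ with
\begin{equation}\label{4.1}
\nu+\wt\bp\equiv\mu\pmod\delta,\qquad \ve_j(\bp)\le\nu(h_j)\quad(j\in J(\nu)).
\end{equation}
Given a second such pair $\nu',\mu'$, let $\mathfrak B(\nu,\mu;\nu',\mu')$
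be the subset where in addition
\begin{equation}\label{4.2}
\nu'-\wt\bb\equiv\mu'\pmod\delta,\qquad \vp_j(\bb)\le\nu'(h_j)\quad(j\in J(\nu')).
\end{equation}
The {\em coset space} $C(\mu,\mu';\nu+\nu')$ is the span of the vectors in
$L(\mu)\otimes L(\mu')$ which are killed by all $e_j$ and have weight
$\nu+\nu'$ modulo $\delta$.

\medskip For standard modules this is the multiplicity space of
$L(\nu+\nu')$. Put
\[
\nu_a=\nu+\wt p_1+\dots+\wt p_a,\qquad \nu'_a=\nu'-\wt b_1-\dots-\wt b_a .
\]
By the tensor product rule, the inequalities in (\ref{4.1}) and (\ref{4.2})
say that each $w_a$ is allowed at $(\nu_{a-1},\nu'_{a-1})$. So, after
choosing realizations, we can form
\[
X(\bw):=X(w_N)\cdots X(w_1),\qquad \Psi(\bw):=\Psi(w_N)\cdots\Psi(w_1).
\]

\noindent{\it Example 4.1} Let $\g=sl(3,\C)$ and $\nu=\mu=k\Lambda_0$. Write
subsets as strings of digits. For the colors $(1,2)$, the only fusion path
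is $1\otimes23$. The map $R$ produces no shift on the eight-element
$\g$-component, while $R(1\otimes23)=z^{-1}12\otimes z3$. The two-spinon
basis vectors are therefore
\[
X^{23}_{S'_2}(-m_2)\,X^1_{S'_1}(-m_1)\,v_\nu,\qquad m_1\ge0,\quad
m_2\ge\begin{cases}2&\text{if }(S'_2,S'_1)=(12,3),\\1&\text{otherwise.}\end{cases}
\]
Table 1 in the Appendix counts all basis vectors of energy at most $3$ for
$k=2$.

\begin{Theorem}\label{T4.1}
Let $\nu$ be tame and let $\mu\in\nu+P$ be dominant. Then the vectors
$X(\bw)v_\nu$, $\bw\in\mathfrak B(\nu,\mu)$, form a basis of $L(\mu)$. In
particular, this holds for any two dominant integral weights of the same
level.
\end{Theorem}

\Proof The vector $X(\bw)v_\nu$ has weight $\mu-\deg\bw$. Fix a degree
$\gamma$. This fixes the $\g$-weights $\xi'=\mu-\nu$ of $\bp$ and $\xi$ of
$\bb$.

We first count. By Theorem \ref{T3.1}, the admissible words with these data
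are the elements $\bw=G_\bw1_\xi$, where $G_\bw$ runs over the canonical
basis of $U^+_\gamma$. The inequality in (\ref{4.1}) is equivalent to
$\vp_j(\bp)\le\mu(h_j)$. Since $\nu$ is dominant, we have
$\xi'(h_j)\le\mu(h_j)$ for $j\in J(\nu)$. By (\ref{3.2}), the inequality is
therefore equivalent to $l_j(G_\bw)\le\mu(h_j)$. The number of words of
degree $\gamma$ in $\mathfrak B(\nu,\mu)$ is thus
\[
\dim\Bigl(U^+\Big/\sum_{j\in J(\nu)}e_j^{\mu(h_j)+1}U^+\Bigr)_\gamma
=\dim L(\mu)_{\mu-\gamma}.
\]

It remains to prove independence. Order these words partially: put
$\bw'<\bw$ if $\bw'$ has smaller shape, or if the shapes agree and
$(\deg w'_a)\prec(\deg w_a)$. We show that the matrix
\[
M_{\bw'\bw}:=\langle v_\mu^*,\,G_{\bw'}X(\bw)v_\nu\rangle
\]
is unitriangular.

Let $(T_a,\tau_a^*,\tau_a)$ realize the letters of $\bw$, and let $\Phi_a$ be
the corresponding intertwining operators. Put $T=\bigotimes_aT_a$ and
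$\tau=\bigotimes_a\tau_a$. Define a functional on $T$ by
\[
E(y_1\otimes\dots\otimes y_N):=\langle v_\mu^*,\Phi_N(y_N)\cdots\Phi_1(y_1)v_\nu\rangle .
\]
The vector obtained after $a$ steps lies in $L(\nu_a)$, whose weights are at
most $\nu_a$. Hence $E$ vanishes on a tensor of weight vectors unless
$(\wt y_a)\preceq(\wt p_a)$. In the case of equality, every intermediate
vector is a multiple of a highest weight vector, and $E$ equals
$\prod_a\tau_a^*(y_a)$.

Since the $e_j$ kill $v_\nu$, we have $M_{\bw'\bw}=E(\bw'\tau)$. The module
$T$ is bounded by the shape of $\bw$. By Lemma \ref{L1.3}, the entry
vanishes unless the shape of $\bw'$ is at most that of $\bw$.

Suppose that the shapes agree. By Proposition \ref{P1.2}, $\bw'\tau$ is
$\bigotimes_aw'_a\tau_a$ plus terms whose weight sequences are
$\succ(\wt b_a+\deg w'_a)$. Since $\wt p_a=\wt b_a+\deg w_a$, the entry
vanishes unless $(\deg w'_a)\preceq(\deg w_a)$. If these two sequences
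agree, only the first term contributes, and (\ref{2.4}) gives
\[
M_{\bw'\bw}=\prod_a\tau_a^*(w'_a\tau_a)=\delta_{\bw'\bw}.
\]
So the diagonal entries are $1$, and any other nonzero entry has
$\bw'<\bw$.\qed

\begin{Theorem}\label{T4.2}
Let $\nu,\nu'$ be tame, and let $\mu\in\nu+P$ and $\mu'\in\nu'+P$ be
dominant. Then the vectors $\Psi(\bw)(v_\nu\otimes v_{\nu'})$,
$\bw\in\mathfrak B(\nu,\mu;\nu',\mu')$, form a basis of
$C(\mu,\mu';\nu+\nu')$.
\end{Theorem}

\Proof Kinks commute with $\ga$, so these vectors lie in the coset space.
The vector of $\bw$ has weight $\mu+\mu'-\deg\bw$. Fix the degree $\gamma$.
Now $\xi'=\mu-\nu$ and $\xi=\nu'-\mu'$.

If $v\in L(\mu)\otimes L(\mu')$ is killed by all $e_j$, then
\[
\langle v_\mu^*x\otimes v_{\mu'}^*y^\circ,v\rangle
=\langle v_\mu^*xy\otimes v_{\mu'}^*,v\rangle\qquad(x,y\in U^+).
\]
So a coset vector $v$ of weight $\mu+\mu'-\gamma$ is determined by the
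functional $G\mapsto\langle v_\mu^*G\otimes v_{\mu'}^*,v\rangle$ on
$U^+_\gamma$. This functional vanishes on $e_j^{\mu(h_j)+1}U^+$ for
$j\in J(\nu)$, and on $U^+e_j^{\mu'(h_j)+1}$ for $j\in J(\nu')$. The
dimension of the weight space is therefore at most the number of canonical
basis elements of degree $\gamma$ with $l_j\le\mu(h_j)$ and
$r_j\le\mu'(h_j)$ for these $j$.

The inequality in (\ref{4.2}) is equivalent to $\ve_j(\bb)\le\mu'(h_j)$.
Since $-\xi(h_j)\le\mu'(h_j)$, formula (\ref{3.2}) turns it into
$r_j(G_\bw)\le\mu'(h_j)$. Together with the count in the previous proof, this
shows that our upper bound is the number of words of degree $\gamma$ in
$\mathfrak B(\nu,\mu;\nu',\mu')$.

For independence, keep the notation of the previous proof. Let $E'$ be the
functional on $\bigotimes_aT_a^*$ defined like $E$, but from the operators
$\Phi'_a$. Regard $E'$ as a formal sum of weight vectors of $T$. The
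description of $E$ given above applies to $E'$. It says that $E'$ is $\tau$
plus terms with weight sequences $\succ(\wt b_a)$. By the definition of
kinks,
\[
\langle v_\mu^*G_{\bw'}\otimes v_{\mu'}^*,\,\Psi(\bw)(v_\nu\otimes v_{\nu'})\rangle
=E(\bw'E'),
\]
and only finitely many terms contribute. This vanishes unless the shape of
$\bw'$ is at most that of $\bw$. For equal shapes, $\bw'E'$ is again
$\bigotimes_aw'_a\tau_a$ plus terms with weight sequences
$\succ(\wt b_a+\deg w'_a)$. So the matrix is unitriangular, exactly as
before. The vectors are independent, and by the dimension bound they form a
basis.\qed

\section{Character formulas}

Let $D$ be $-d$, normalized to vanish on highest weight vectors. The basis
vector of a word $\bw$ has energy $(\deg\bw)(d)$. For
$\lambda=\sum_im_i\varpi_i$ put
\[
(q)_\lambda:=\prod_{i=1}^n(1-q)(1-q^2)\cdots(1-q^{m_i}).
\]

Fix the classes of $\bp$ and $\bb$ in the finite crystals $\bar B_\bi$ and
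$\bar B_{\bi'}$. The words with these classes are the $[z^c\bp,\bb]$,
$c\in\Z^N$. Each difference condition is a lower bound on $c_{a+1}-c_a$. Each
initial condition is a lower bound on the first $c_a$ of a color, because
exchanges and the moves of Lemma \ref{L3.1} commute with shifts. So there is
a unique {\em minimal} admissible word, at which all these bounds are
attained. The others arise from it by adding, for each color $i$, a partition
with at most $m_i$ parts. Let $\mathcal E(\bp,\bb)$ be the energy of the
minimal word.

Let $\mathcal P_\lambda\subset\bar B_\bi$ and
$\mathcal P'_\lambda\subset\bar B_{\bi'}$ be the sets of paths satisfying
(\ref{4.1}) and (\ref{4.2}) respectively. Let $\bar\nu$ be the restriction of
$\nu$ to $\h$. Theorems \ref{T4.1} and \ref{T4.2} give
\begin{align}
\operatorname{ch}L(\mu)&=\sum_{\lambda\in P_+}\frac1{(q)_\lambda}
\sum_{\bp\in\mathcal P_\lambda}\ \sum_{\bb\in\bar B_{\bi'}}
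q^{\mathcal E(\bp,\bb)}e^{\bar\nu+\wt\bb},\label{5.1}\\
\operatorname{Tr}q^D\big|_{C(\mu,\mu';\nu+\nu')}&=\sum_{\lambda\in P_+}\frac1{(q)_\lambda}
\sum_{\bp\in\mathcal P_\lambda}\ \sum_{\bb\in\mathcal P'_\lambda}
q^{\mathcal E(\bp,\bb)}.\label{5.2}
\end{align}
Each choice of $\nu$ gives its own expansion (\ref{5.1}) of the same
character. When $\nu$ is the vacuum, the two paths decouple.

\begin{Lemma}\label{L5.1}
If $\ve_j(\bp)=0$ for all $j\in I$, then
$\mathcal E(\bp,\bb)=\mathcal E(\bp,\bu)+\mathcal E(\bu,\bb)$.
\end{Lemma}

\Proof Call $x\in B_i$ extremal if its $\g$-weight lies in $W\varpi_i$. We
claim that $p\unrhd b$ if and only if $p\unrhd x\unrhd b$ for some extremal
$x$. The two conditions agree on pairs $(z^ru_i,z^lu_i)$, because $\unrhd$
implies that the difference of weights lies in $\hat Q_+$. So it suffices to
check the hook property for the second condition.

Suppose that it holds at some $(p,b)\in\Sigma\times\Sigma'$, through $x$.
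Replacing $x$ by the top or the bottom of its $j$-string shows that it holds
on the hook. If $(p,b)$ is outside the hook, then the same $x$ works for
every pair. This proves the claim.

Now let $\ve_j(p)=0$ for $j\in I$. Then $\{x:p\unrhd x\}$ is a union of
$j$-strings for each $j\in I$. Its extremal elements are therefore those
with $(\wt x)(d)\le r$, where $r$ is maximal with $p\unrhd z^ru_i$. The
element $z^ru_i$ has the same extremal elements below it. By the claim,
$p\unrhd b$ if and only if $z^ru_i\unrhd b$.

After any exchanges, the first factor of $\bp$ is an element $p$ of this
kind. Choose lifts of $\bp$ and $\bb$ for which $[\bp,\bu]$ and $[\bu,\bb]$
are minimal. Then both terms in (\ref{1.3}) vanish, and $r=0$ in every
initial condition. Hence $[\bp,\bb]$ is minimal, and the degrees add.\qed

Put
\[
K_\lambda(q)=\sum_{\bp\in\mathcal P_\lambda}q^{\mathcal E(\bp,\bu)},\quad
K'_\lambda(q)=\sum_{\bb\in\mathcal P'_\lambda}q^{\mathcal E(\bu,\bb)},\quad
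F_\lambda(q)=\sum_{\bb\in\bar B_{\bi'}}q^{\mathcal E(\bu,\bb)}e^{\wt\bb}.
\]
Let $\nu=k\Lambda_0$, with $k$ a positive integer or irrational. For every
tame $\nu'$ we obtain
\begin{equation}\label{5.3}
\operatorname{ch}L(\mu)=\sum_{\lambda\in P_+}\frac{K_\lambda(q)F_\lambda(q)}{(q)_\lambda},\qquad
\operatorname{Tr}q^D\big|_{C(\mu,\mu';k\Lambda_0+\nu')}
=\sum_{\lambda\in P_+}\frac{K_\lambda(q)K'_\lambda(q)}{(q)_\lambda}.
\end{equation}
For integral $k$, the first formula has the form known from
\cite{BLS,NY,HKKOTY,HKOTT,KL}: a sum over restricted paths times a sum over
unrestricted ones. Theorem \ref{T4.1} provides the monomials that it counts.

\medskip\noindent{\it Example 5.1} Let $\g=sl(2,\C)$ and
$\mu=\nu=\mu'=\nu'=\Lambda_0$. For even $N$ there is one path of each kind,
and for odd $N$ there is none. The conditions are $m_1\ge0$, with
$m_{a+1}-m_a\ge2$ for odd $a$ and $m_{a+1}-m_a\ge0$ for even $a$. The coset
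character is
\[
\sum_{N\ \mathrm{even}}\frac{q^{N^2/2}}{(1-q)\cdots(1-q^N)},
\]
the vacuum character of the Ising model.

\section{Appendix}

The table counts the basis vectors of Theorem \ref{T4.1} for $\g=sl(3,\C)$
and $\nu=\mu=2\Lambda_0$. The totals are the first graded dimensions of
$L(2\Lambda_0)$.
\[
\begin{array}{|c|c|c|c|c|c|}\hline
\text{\em shape}&\text{\em fusion path}&\multicolumn{4}{c|}{\text{\em energy}}\\ \cline{3-6}
&&0&1&2&3\\ \hline\hline
0&\emptyset&1&&&\\ \hline
\varpi_1+\varpi_2&1,\ 23&&8&17&26\\ \hline
3\varpi_1&1,\ 2,\ 3&&&&10\\ \hline
3\varpi_2&12,\ 13,\ 23&&&&10\\ \hline
2\varpi_1+2\varpi_2&1,\ 1,\ 23,\ 23&&&27&82\\ \hline\hline
\text{\em total}&&1&8&44&128\\ \hline
\end{array}
\]
\begin{center}Table 1\end{center}

\begin{thebibliography}{HKKOTY}
\bibitem[ACL]{ACL} {\sc T. Arakawa, T. Creutzig and A. Linshaw,} {\it $W$-algebras as coset vertex algebras,} Invent. Math. {\bf 218} (2019), 145--195.
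\bibitem[AK]{AK} {\sc T. Akasaka and M. Kashiwara,} {\it Finite-dimensional representations of quantum affine algebras,} Publ. RIMS {\bf 33} (1997), 839--867.
\bibitem[ANOT]{ANOT} {\sc T. Arakawa, T. Nakanishi, K. Oshima and A. Tsuchiya,} {\it Spectral decomposition of path space in solvable lattice model,} Commun. Math. Phys. {\bf 181} (1996), 157--182.
\bibitem[BKP]{BKP} {\sc M. Butorac, S. Ko\v zi\'c and M. Primc,} {\it Parafermionic bases of standard modules for affine Lie algebras,} Math. Z. {\bf 298} (2021), 1003--1032.
\bibitem[BLS]{BLS} {\sc P. Bouwknegt, A. Ludwig and K. Schoutens,} {\it Spinon bases, Yangian symmetry and fermionic representations of Virasoro characters in conformal field theory,} (hep-th/9406020); {\it Spinon basis for higher level $SU(2)$ WZW models,} (hep-th/9412108).
\bibitem[BN]{BN} {\sc J. Beck and H. Nakajima,} {\it Crystal bases and two-sided cells of quantum affine algebras,} Duke Math. J. {\bf 123} (2004), 335--402, (math/0212253).
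\bibitem[BPS]{BPS} {\sc D. Bernard, V. Pasquier and D. Serban,} {\it Spinons in conformal field theory,} Nucl. Phys. {\bf B428} (1994), 612, (hep-th/9404050).
\bibitem[BS]{BS} {\sc P. Bouwknegt and K. Schoutens,} {\it The $SU(n)_1$ WZW models: spinon decomposition and Yangian structure,} (hep-th/9607064).
\bibitem[CK]{CK} {\sc S.-I. Choi and J.-H. Kwon,} {\it Lakshmibai--Seshadri paths and non-symmetric Cauchy identity,} (arXiv:1611.10089).
\bibitem[CP]{CP} {\sc V. Chari and A. Pressley,} {\it Weyl modules for classical and quantum affine algebras,} Represent. Theory {\bf 5} (2001), 191--223.
\bibitem[DJO]{DJO} {\sc E. Date, M. Jimbo and M. Okado,} {\it Crystal base and $q$-vertex operators,} Commun. Math. Phys. {\bf 155} (1993), 47--69.
\bibitem[DLM]{DLM} {\sc C. Dong, H. Li and G. Mason,} {\it Regularity of rational vertex operator algebras,} Adv. Math. {\bf 132} (1997), 148--166.
\bibitem[EV]{EV} {\sc P. Etingof and A. Varchenko,} {\it Exchange dynamical quantum groups,} Commun. Math. Phys. {\bf 205} (1999), 19--52.
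\bibitem[FHL]{FHL} {\sc I. Frenkel, Y.-Z. Huang and J. Lepowsky,} {\it On axiomatic approaches to vertex operator algebras and modules,} Mem. Amer. Math. Soc. {\bf 104} (1993).
\bibitem[FIJKMY]{FIJKMY} {\sc O. Foda, K. Iohara, M. Jimbo, R. Kedem, T. Miwa and H. Yan,} {\it Notes on highest weight modules of the elliptic algebra $A_{q,p}(\widehat{sl}_2)$,} (hep-th/9405058).
\bibitem[FJMMT]{FJMMT} {\sc B. Feigin, M. Jimbo, T. Miwa, E. Mukhin and Y. Takeyama,} {\it A monomial basis for the Virasoro minimal series $M(p,p')$: the case $1<p'/p<2$,} (math/0405468).
\bibitem[FKMO]{FKMO} {\sc E. Feigin, A. Khoroshkin, I. Makedonskyi and D. Orr,} {\it Peter--Weyl theorem for Iwahori groups and highest weight categories,} (arXiv:2307.02124).
\bibitem[Ge]{Ge} {\sc G. Georgiev,} {\it Combinatorial constructions of modules for infinite-dimensional Lie algebras, II. Parafermionic space,} (q-alg/9504024).
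\bibitem[GKO]{GKO} {\sc P. Goddard, A. Kent and D. Olive,} {\it Unitary representations of the Virasoro and super-Virasoro algebras,} Commun. Math. Phys. {\bf 103} (1986), 105--119.
\bibitem[HKKOTY]{HKKOTY} {\sc G. Hatayama, A.N. Kirillov, A. Kuniba, M. Okado, T. Takagi and Y. Yamada,} {\it Character formulae of $\widehat{sl}_n$-modules and inhomogeneous paths,} (math/9802085).
\bibitem[HKOTT]{HKOTT} {\sc G. Hatayama, A. Kuniba, M. Okado, T. Takagi and Z. Tsuboi,} {\it Paths, crystals and fermionic formulae,} (math/0102113).
\bibitem[K]{K} {\sc V.G. Kac,} {\it Infinite-dimensional Lie algebras,} 3rd ed., Cambridge University Press, 1990.
\bibitem[Ka1]{Ka1} {\sc M. Kashiwara,} {\it The crystal base and Littelmann's refined Demazure character formula,} Duke Math. J. {\bf 71} (1993), 839--858.
\bibitem[Ka2]{Ka2} {\sc M. Kashiwara,} {\it Crystal bases of modified quantized enveloping algebra,} Duke Math. J. {\bf 73} (1994), 383--413.
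\bibitem[Ka3]{Ka3} {\sc M. Kashiwara,} {\it On level-zero representations of quantized affine algebras,} Duke Math. J. {\bf 112} (2002), 117--175.
\bibitem[KK]{KK} {\sc V.G. Kac and D. Kazhdan,} {\it Structure of representations with highest weight of infinite-dimensional Lie algebras,} Adv. Math. {\bf 34} (1979), 97--108.
\bibitem[KL]{KL} {\sc S. Kato and S. Loktev,} {\it A Weyl module stratification of integrable representations,} with an appendix by R. Kodera, (arXiv:1712.03508).
\bibitem[KwL]{KwL} {\sc J.-H. Kwon and H. Lee,} {\it Affine RSK correspondence and crystals of level zero extremal weight modules,} (arXiv:2203.00406).
\bibitem[L]{L} {\sc G. Lusztig,} {\it Introduction to quantum groups,} Birkh\"auser, 1993.
\bibitem[N]{N} {\sc H. Nakajima,} {\it Affine cellularity of quantum affine algebras,} (arXiv:1406.1298).
\bibitem[NY]{NY} {\sc A. Nakayashiki and Y. Yamada,} {\it Crystalizing the spinon basis,} (hep-th/9504052); {\it Crystalline spinon basis for RSOS models,} (hep-th/9505083).
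\bibitem[TK]{TK} {\sc A. Tsuchiya and Y. Kanie,} {\it Vertex operators in conformal field theory on $\mathbb P^1$ and monodromy representations of braid group,} Adv. Stud. Pure Math. {\bf 16} (1988), 297--372.
\bibitem[TUY]{TUY} {\sc A. Tsuchiya, K. Ueno and Y. Yamada,} {\it Conformal field theory on universal family of stable curves with gauge symmetries,} Adv. Stud. Pure Math. {\bf 19} (1989), 459--566.
\end{thebibliography}
\end{document}
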